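\documentclass[11pt]{amsart}

\usepackage{amsfonts, amssymb, mathtools}
\usepackage{hyperref}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\ep}{\epsilon}
\newcommand{\dto}{\dashrightarrow}

\newcommand{\proj}{\operatorname{Proj}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ivol}{\operatorname{Ivol}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}

\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Ww}{\mathcal{W}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
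\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Bases of Iitaka fibrations of Fano type]{A short proof of boundedness for the bases of Iitaka fibrations of Fano type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14E30, 14D20}

\begin{abstract}
Z.~Li proved that the bases of $\ep$-lc Iitaka fibrations of Fano type are bounded once the Iitaka volume is bounded above. We give a short proof, based on a multiplicity estimate that follows from the ACC theorems of Hacon, McKernan and Xu.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec: introduction}

The ground field is $\Cc$. The following invariant measures the growth of sections of a divisor which need not be big.

\begin{definition}[Iitaka volume]
For a $\Qq$-Cartier divisor $D$ of Iitaka dimension $k\geq 0$ on a normal projective variety $X$, set
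\[
\Ivol(D)\coloneqq\limsup_{n\to\infty}\frac{k!\,h^0(X,\lfloor nD\rfloor)}{n^{k}}.
\]
A divisor of Iitaka dimension $-\infty$ is given Iitaka volume $0$.
\end{definition}

Li conjectured that the Iitaka volume of $K_X+B$ controls the base of its Iitaka fibration \cite[Conjecture 1.2]{Li24}. The purpose of this paper is to give a simpler proof of his main result in that direction.

\begin{theorem}[{\cite[Theorem 1.3]{Li24}}]\label{thm: main}
Fix $d\in\Nn$, $\ep,v\in\Qq_{>0}$ and a DCC set $\Ii\subset[0,1]\cap\Qq$. Consider all projective pairs $(X,B)$ and maps $f\colon X\dto Z$ such that
\begin{enumerate}
\item $(X,B)$ is an $\ep$-lc pair of dimension $d$ with coefficients in $\Ii$,
\item $0<\Ivol(K_X+B)<v$,
\item $Z=\proj\bigoplus_{n\geq0}H^0(X,\lfloor n(K_X+B)\rfloor)$ and $f$ is the Iitaka fibration,
\item $B$ is big over the generic point of $Z$.
\end{enumerate}
The varieties $Z$ which arise in this way form a bounded family.
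\end{theorem}

As in \cite{HX15,Li24}, condition (4) is read on a resolution $g\colon X'\to X$ for which $f\circ g$ is a morphism: the divisor $g^{-1}_*B+\Exc(g)$ must be big on the generic fiber of $f\circ g$. The condition passes to any higher resolution, because the support of the new divisor contains the preimage of the old one.

\medskip

Most of the proof in \cite{Li24} goes into a volume bound on a birational model of $X$ \cite[Lemmas 3.1, 3.4 and Proposition 3.5]{Li24}. It is obtained by constructing relative minimal models over several models of $Z$, estimating each term of the canonical bundle formula, and arguing by induction on $\dim Z$. The induction uses Birkar's theorems on the boundedness of Fano varieties and on singularities of linear systems \cite{Bir21a}.

Later work treats more general fibers by studying the generalized pair which the canonical bundle formula induces on $Z$. Birkar \cite{Bir21b} and Jiao \cite{Jia25} bound $Z$ when the Iitaka volume is fixed and the general fibers are suitably bounded. Zhu \cite{Zhu23} also considers $\ep$-lc pairs with coefficients in a finite set and Iitaka volume bounded above. On this route one has to make the moduli divisor descend to a bounded model. In \cite{Bir21b} that is the hardest step, and it builds on \cite{Bir18,Bir21a}.

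The proof below uses none of these results. It also gives the next statement directly, whereas in \cite{Li24} one first bounds the total spaces by means of \cite{Bir18}. (A far more general version is the subject of \cite[Corollary 1.2]{HLS26}.)

\begin{corollary}[{\cite[Corollary 1.7]{Li24}}]\label{cor: DCC}
Fix $d,\ep$ and $\Ii$ as above. The Iitaka volumes $\Ivol(K_X+B)$ of the pairs satisfying conditions (1), (3) and (4) of Theorem \ref{thm: main} form a DCC set.
\end{corollary}

Here is the idea of the proof. We may take $(X,B)$ log smooth, and then $K_X+\lceil B\rceil$ is big. Write $\mu_x(D)$ for the supremum of the multiplicities at $x$ of the effective $\Qq$-divisors $\Qq$-linearly equivalent to $D$. The new ingredient is Proposition \ref{prop: key}, which says that
\begin{equation}\label{eq: intro}
c\,\mu_x(K_X+\lceil B\rceil)\leq 2\mu_x(K_X+B)+d
\end{equation}
for a constant $c=c(d,\Ii)>0$. The Iitaka fibration appears neither in this inequality nor in its proof, which takes one log resolution and one run of the MMP. At a general point the right-hand side is bounded in terms of $v$. Hence $\vol(K_X+\lceil B\rceil)$ is bounded, so $(X,B)$ is log birationally bounded, and the finiteness of ample models completes the argument.

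\medskip

Several ideas are borrowed. The model for \eqref{eq: intro} is the volume bound for klt pairs with $K_X+B\equiv0$ in \cite[\S6]{HMX14}, where a small part of $B$ is traded for a very singular divisor so as to contradict the ACC. Lemma \ref{le: gap} adapts a known argument on pseudo-effective thresholds (see \cite[Lemma 7.3]{HMX14} and \cite{DiC16}). Lemma \ref{le: multiplicity} is a standard computation with Seshadri constants. Steps 3 and 4 follow the proof of \cite[Theorem 1.6]{HMX14} and Step 5 of Li's proof, except that we compare pluricanonical forms directly and so need no minimal model of $(X,B)$.

Like Li, we start from the effective Iitaka fibration theorem of Hacon and Xu \cite{HX15}, whose argument is repeated in Step 2 of his proof. That theorem rests on the canonical bundle formula and on \cite{BZ16}, and by itself it bounds $Z$ only up to birational equivalence. We use it once, to bound $\mu_x(K_X+B)$. Apart from it and textbook facts, all that we quote is in \cite{BCHM10,HMX13,HMX14,HMX18}.

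\medskip

Section \ref{sec: preliminaries} fixes notation and states the quoted results. Section \ref{sec: proof} contains the proofs. Section \ref{sec: further} comments on the role of the singularities.

\section{Preliminaries}\label{sec: preliminaries}

\subsection{Notation and conventions}
A set of real numbers is a DCC set (resp.\ an ACC set) if it contains no infinite strictly decreasing (resp.\ increasing) sequence. All divisors have rational coefficients, and $B\in\Ii$ means that the nonzero coefficients of $B$ lie in $\Ii$. For a birational morphism $g$, the reduced exceptional divisor is $\Exc(g)$. For a divisor $D$ on $X$ we put
\[
|D|=|\lfloor D\rfloor|,\quad |D|_\Qq=\{G\geq0\mid G\sim_\Qq D\},\quad R(X,D)=\bigoplus_{n\geq0}H^0(X,\lfloor nD\rfloor).
\]
Let $X$ be smooth and projective of dimension $d$, and let $|D|_\Qq\neq\emptyset$. For a closed point $x$, put $\mu_x(D)=\sup\{\mult_xG\mid G\in|D|_\Qq\}$. Vanishing to order $an$ at $x$ imposes at most $(an)^d/d!+O(n^{d-1})$ conditions on the sections of $nD$, so
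\begin{equation}\label{eq: vol and mu}
\vol(D)\leq\mu_x(D)^d.
\end{equation}

\subsection{Singularities of pairs and boundedness}
A pair $(X,B)$ consists of a normal variety $X$ and a divisor $B\geq0$ with $K_X+B$ $\Qq$-Cartier. We write $a(P,X,B)$ for the log discrepancy of a prime divisor $P$ over $X$. The pair is lc, klt or $\ep$-lc if all log discrepancies are $\geq0$, $>0$ or $\geq\ep$ respectively. (In \cite{Li24} the last inequality is strict, so the pairs considered there are included.)

We view $H^0(X,\lfloor n(K_X+B)\rfloor)$ as the space of rational $n$-canonical forms $\omega$ such that
\begin{equation}\label{eq: forms}
\ord_P\omega\geq n\big(a(P,X,B)-1\big)
\end{equation}
for every prime divisor $P$ on $X$. Such a form satisfies \eqref{eq: forms} for every $P$ \emph{over} $X$ as well. Indeed, the difference of the two sides is the coefficient of $P$ in the pullback of the effective $\Qq$-Cartier divisor $\operatorname{div}_X(\omega)+nB$.

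\begin{theorem}[{\cite[Theorems 1.1 and 1.5]{HMX14}}]\label{thm: ACC}
Fix $d\in\Nn$ and a DCC set $\Ii\subset[0,1]$.
\begin{enumerate}
\item The log canonical thresholds of nonzero divisors $\Gamma\in\Ii$ on $\Qq$-factorial klt varieties of dimension $d$ form an ACC set.
\item There is a finite set $\Ii_0$ such that $\Gamma\in\Ii_0$ for every projective lc pair $(F,\Gamma)$ with $\dim F\leq d$, $\Gamma\in\Ii$ and $K_F+\Gamma\equiv0$.
\end{enumerate}
\end{theorem}

A set of varieties is \emph{bounded} if each member is isomorphic to a closed fiber of one fixed projective morphism of schemes of finite type. By a \emph{log smooth family} $(\Ww,\Ss)\to T$ we mean a projective morphism $\Ww\to T$ onto a smooth affine variety, together with a reduced snc divisor $\Ss$, such that $\Ww$ and all strata of $\Ss$ are smooth over $T$ with irreducible fibers.

A set of projective pairs is \emph{log birationally bounded} if there are finitely many log smooth families with the following property. For each member $(X,B)$ there are a closed fiber $(W,S)$ and a birational map $W\dto X$ such that $S$ contains the strict transform of $B$ and all divisors contracted by $W\dto X$. The usual definition \cite[\S3.5]{HMX14} is brought to this form by taking log resolutions, stratifying the base and passing to finite covers of the strata.

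\begin{theorem}[\cite{HMX13,HMX14}]\label{thm: log bir}
Fix $d\in\Nn$ and $V>0$. The projective log smooth pairs $(X,\Sigma)$ of dimension $d$ with $\Sigma$ reduced and $0<\vol(K_X+\Sigma)\leq V$ are log birationally bounded.
\end{theorem}

This is effective birationality \cite[Theorem 1.3(3)]{HMX14} combined with \cite[Lemma 2.3.4 and Theorem 3.1]{HMX13}.

\subsection{Iitaka fibrations and Iitaka volumes}\label{subsec: Iitaka}
The Iitaka volume can be computed along the multiples of any fixed $r\in\Nn$. Indeed, if $R(X,D)$ has a nonzero element whose degree lies in a given class modulo $r$, then multiplication by its $(r-1)$-st power embeds each graded piece of that class in a piece of degree divisible by $r$.

Let $(X,B)$ be a projective klt pair such that $D=K_X+B$ has Iitaka dimension $k\geq1$. The ring $R(X,D)$ is finitely generated \cite[Corollary 1.1.2]{BCHM10}, and the Iitaka fibration is the natural map $f\colon X\dto Z=\proj R(X,D)$. Choose $r$ such that $rD$ is Cartier and $R(X,rD)$ is generated in degree one. This embeds $Z$ in a projective space. If $L$ is $\frac1r$ times a hyperplane section, then $\Ivol(D)=L^k$. Let $g\colon X'\to X$ be a resolution of the base ideal of $|rD|$, and let $rN$ be the fixed part of $g^*|rD|$. A multiple of any $G\in|D|_\Qq$ is cut out by a homogeneous polynomial in the sections of $rD$. Therefore
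\begin{equation}\label{eq: descent}
g^*G=(f\circ g)^*G_Z+N\quad\text{for some }G_Z\in|L|_\Qq.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.4]{HX15}}]\label{thm: HX}
Fix $d\in\Nn$ and a DCC set $\Ii\subset[0,1]\cap\Qq$. There is a positive integer $m=m(d,\Ii)$ with the following property. Let $(X,B)$ be a projective klt pair of dimension $d$ with $B\in\Ii$ and $\kappa(K_X+B)\geq0$, such that $B$ is big over the generic point of the base of the Iitaka fibration. Then the map given by $|m(K_X+B)|$ is birational to the Iitaka fibration.
\end{theorem}

\subsection{Minimal models and families}

\begin{theorem}[{\cite[Corollary 1.3.3, Theorem D, Corollary 1.1.5]{BCHM10}}]\label{thm: BCHM}\leavevmode
\begin{enumerate}
\item If $(Y,\Phi)$ is projective, $\Qq$-factorial and klt, and $K_Y+\Phi$ is not pseudo-effective, then some $(K_Y+\Phi)$-MMP ends with a Mori fiber space.
\item If $(Y,\Phi)$ is projective and klt, $\Phi$ is big and $K_Y+\Phi$ is pseudo-effective, then $|K_Y+\Phi|_\Qq\neq\emptyset$.
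\item Let $\Ww$ be a smooth variety, projective over an affine variety $T$. Fix a reduced divisor on $\Ww$ and a general ample $\Qq$-divisor $\Aa$. Let $\Delta\geq0$ range over the divisors supported on the reduced divisor such that $(\Ww,\Aa+\Delta)$ is klt and $K_\Ww+\Aa+\Delta$ is pseudo-effective over $T$. Then the ample models $\proj R(\Ww,K_\Ww+\Aa+\Delta)$ fall into finitely many isomorphism classes over $T$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 4.2]{HMX18}}]\label{thm: invariance}
Let $(\Ww,\Ss)\to T$ be a log smooth family, and let $\Bb$ be supported on $\Ss$ with coefficients in $[0,1)$. If $n\Bb$ is integral, then $h^0(\Ww_t,n(K_{\Ww_t}+\Bb_t))$ does not depend on the closed point $t\in T$. Consequently, by Grauert's theorem, restriction gives an isomorphism
\[
H^0(\Ww,n(K_\Ww+\Bb))\otimes_{\Cc[T]}\Cc[T]/\mathfrak m_t\simeq H^0(\Ww_t,n(K_{\Ww_t}+\Bb_t)).
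\]
\end{theorem}

\section{Proof of Theorem \ref{thm: main} and its corollary}\label{sec: proof}

We first deduce the theorem from two estimates, Lemma \ref{le: multiplicity} and Proposition \ref{prop: key}. They are proved afterwards, using only Section \ref{sec: preliminaries}.

\begin{proof}[Proof of Theorem \ref{thm: main}]
We may suppose that $\dim Z\geq1$, $\ep<1$ and $1-\ep\in\Ii$. Let $\delta$ be the least positive element of $\Ii$.

\medskip

\noindent Step 1. Reduction to a log smooth pair.

Take a log resolution $g\colon X'\to X$ of $(X,B)$ on which \eqref{eq: descent} and condition (4) hold, and put $B'=g^{-1}_*B+(1-\ep)\Exc(g)$. By \eqref{eq: forms}, $R(X',K_{X'}+B')=R(X,K_X+B)$. The pair $(X',B')$ is log smooth with coefficients in $\Ii\cap[0,1-\ep]$, so it is $\ep$-lc. Replace $(X,B)$ by $(X',B')$. Now $f$ is a morphism, $B$ is big over $Z$, and $|K_X+B-f^*L|_\Qq\neq\emptyset$ for an ample $\Qq$-divisor $L$ on $Z$.

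Put $\Sigma=\lceil B\rceil$. For $n\gg0$ the divisor $B+nf^*L$ is big, and hence so is $B+n(K_X+B)$. Since $\Sigma-B\geq\ep B$, for $n\geq1/\ep$ we have
\[
n(K_X+\Sigma)\geq B+n(K_X+B).
\]
Thus $K_X+\Sigma$ is big.

\medskip

\noindent Step 2. The volume of $K_X+\Sigma$.

Let $m=m(d,\Ii)$ be given by Theorem \ref{thm: HX}, and let $x\in X$ be general. Lemma \ref{le: multiplicity} gives $\mu_x(K_X+B)\leq m^{d-1}v$. By \eqref{eq: vol and mu} and Proposition \ref{prop: key},
\begin{equation}\label{eq: volume bound}
0<\vol(K_X+\Sigma)\leq\Big(\frac{2m^{d-1}v+d}{c}\Big)^d,\qquad c=c(d,\Ii).
\end{equation}
So the pairs $(X,\Sigma)$ are log birationally bounded by Theorem \ref{thm: log bir}.

\medskip

\noindent Step 3. Moving the log canonical ring to a bounded model.

It is enough to treat one of the finitely many log smooth families given by Step 2, say $(\Ww^0,\Ss^0)\to T$. By \cite[Proposition 2.36]{KM98} and its proof, there is a sequence of blowups of strata $\rho\colon\Ww\to\Ww^0$ such that, in the crepant pullback of the klt pair $(\Ww^0,(1-\ep)\Ss^0)$, the components with positive coefficient are disjoint. Together with the reduced preimage $\rho^{-1}(\Ss^0)$, the variety $\Ww$ is again a log smooth family over $T$.

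Let $t\in T$ correspond to $(X,\Sigma)$, and write $W\to(W^0,S^0)$ for the fibers over $t$. By the disjointness and \cite[Corollary 2.31]{KM98},
\begin{equation}\label{eq: canonical}
a(P,W^0,(1-\ep)S^0)\geq1\quad\text{for every $P$ exceptional over $W$}.
\end{equation}
Let $B_W$ be the strict transform of $B$ on $W$ plus $1-\ep$ times the sum of the divisors contracted by $W\dto X$. It is supported on the preimage of $S^0$, and its nonzero coefficients lie in $\Ii\cap[\delta,1-\ep]$. We claim that
\begin{equation}\label{eq: same ring}
R(X,K_X+B)=R(W,K_W+B_W).
\end{equation}
The inclusion $\subset$ follows from \eqref{eq: forms}, as $(X,B)$ is $\ep$-lc. Conversely, let $\omega$ be a form in the right-hand side, and let $P$ be a prime divisor on $X$. If $P$ is also a divisor on $W$, both sides impose the same condition along $P$. Otherwise $P$ is exceptional over $W$. The pushforward of $B_W$ to $W^0$ is at most $(1-\ep)S^0$, so $\omega$ lies in $R(W^0,K_{W^0}+(1-\ep)S^0)$. Then \eqref{eq: forms} and \eqref{eq: canonical} give $\ord_P\omega\geq0$. This proves \eqref{eq: same ring}.

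Applying \eqref{eq: forms} to the lc pair $(X,\Sigma)$, we also get
\[
R(X,K_X+\Sigma)\subset R(W,K_W+\lceil B_W\rceil).
\]
Hence $K_W+\lceil B_W\rceil$ is big.

Let $\Bb$ be the divisor supported on $\rho^{-1}(\Ss^0)$ with $\Bb_t=B_W$. There are finitely many possibilities for $\Ss=\lceil\Bb\rceil$, so we may assume that $\Ss$ is the same for all our pairs. Then $\delta\Ss\leq\Bb\leq(1-\ep)\Ss$.

\medskip

\noindent Step 4. Boundedness of $Z$.

By \eqref{eq: same ring} and Theorem \ref{thm: invariance}, $K_\Ww+\Bb$ is pseudo-effective over $T$, and $Z$ is the fiber of $\proj R(\Ww,K_\Ww+\Bb)$ over $t$. It remains to see that only finitely many such $T$-schemes occur.

Bigness is an open condition, so $K_W+b\,\Ss_t$ is big for some rational $b\in(0,1)$. By Theorem \ref{thm: invariance}, $K_\Ww+b\,\Ss$ is big over $T$, and hence so is $K_\Ww+\Ss$. Write $K_\Ww+\Ss\sim_\Qq\Aa+\Ee$ with $\Ee\geq0$ and $\Aa$ general ample. Fix a rational $s\in(0,\delta]$ such that $(\Ww,(1-\ep)\Ss+s\Aa+s\Ee)$ is klt. These choices do not depend on $\Bb$. We have
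\[
(1+s)(K_\Ww+\Bb)\sim_\Qq K_\Ww+s\Aa+\Delta,\quad\text{where }\Delta=\Bb-s(\Ss-\Bb)+s\Ee.
\]
Since $0\leq\Delta\leq(1-\ep)\Ss+s\Ee$, Theorem \ref{thm: BCHM}(3) gives the required finiteness.
\end{proof}

We turn to the estimates used in Step 2.

\begin{lemma}\label{le: multiplicity}
Let $(X,B)$ be a projective log smooth klt pair such that $D=K_X+B$ has Iitaka dimension $k\geq1$. If the map given by $|mD|$ is birational to the Iitaka fibration, then $\mu_x(D)\leq m^{k-1}\Ivol(D)$ for general $x\in X$.
\end{lemma}

\begin{proof}
We use the notation of \S\ref{subsec: Iitaka}. The map given by $|mD|$ is $\psi\circ f$, where $\psi$ maps $Z$ birationally onto its image. Choose $x$ outside $B$, $g(N)$ and the base locus of $|mD|$, so that $g$ is an isomorphism over $x$, $f$ is smooth at $x$, $Z$ is smooth at $z=f(x)$, and $\psi$ is an embedding near $z$. In \eqref{eq: descent} we then have $\mult_xG=\mult_zG_Z$.

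Let $C\subset Z$ be an irreducible curve through $z$. Choose a hyperplane through $\psi(z)$ which does not contain $\psi(C)$, and let $H\in|mD|$ be the corresponding member. Apply \eqref{eq: descent} to $G=\frac1m(H+\{mB\})\in|D|_\Qq$. Near $z$, the divisor $mG_Z$ is the pullback of the hyperplane, so it passes through $z$ and does not contain $C$. Hence $mL\cdot C\geq\mult_zC$.

It follows that $m\sigma^*L-E$ is nef, where $\sigma$ is the blowup of $z$ and $E=\sigma^{-1}(z)$. So every $G_Z\in|L|_\Qq$ satisfies
\[
0\leq\big(\sigma^*G_Z-(\mult_zG_Z)E\big)\cdot(m\sigma^*L-E)^{k-1}=m^{k-1}L^k-\mult_zG_Z.
\]
As $L^k=\Ivol(D)$, the lemma follows.
\end{proof}

In the next lemma, it matters that the coefficients of $\Phi$ need not lie in a DCC set.

\begin{lemma}\label{le: gap}
Fix $d\in\Nn$ and a DCC set $\Ii\subset[0,1]\cap\Qq$. There is a rational $\tau=\tau(d,\Ii)\in(0,1)$ with the following property. Let $(Y,\Phi)$ be a projective $\Qq$-factorial klt pair of dimension $d$, and let $\Gamma\in\Ii$ be a divisor with $\Phi\geq(1-\tau)\Gamma$. If $K_Y+\Phi+n(K_Y+\Gamma)$ is pseudo-effective for some $n>0$, then so is $K_Y+\Phi$.
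\end{lemma}

\begin{proof}
Suppose that there are counterexamples $(Y_i,\Phi_i),\Gamma_i,n_i$ for a sequence $\tau_i\to0$. Run a $(K_{Y_i}+\Phi_i)$-MMP as in Theorem \ref{thm: BCHM}(1), and push $\Gamma_i$ forward. All the hypotheses are preserved, so we may assume that $Y_i$ is a $(K_{Y_i}+\Phi_i)$-Mori fiber space. Let $F_i$ be a general fiber and $C_i\subset F_i$ a curve. The contracted curves cover $Y_i$ and are numerically proportional, so pseudo-effective divisors have nonnegative degree on $C_i$. Applying this to $\Phi_i-(1-\tau_i)\Gamma_i$ and to $K_{Y_i}+\Phi_i+n_i(K_{Y_i}+\Gamma_i)$, and using $(K_{Y_i}+\Phi_i)\cdot C_i<0$, we find
\[
(K_{Y_i}+(1-\tau_i)\Gamma_i)\cdot C_i<0<(K_{Y_i}+\Gamma_i)\cdot C_i.
\]
Hence $\Gamma_i|_{F_i}\neq0$, and $K_{F_i}+\lambda_i\Gamma_i|_{F_i}\equiv0$ for some $\lambda_i\in(1-\tau_i,1)$.

Since $(Y_i,\Phi_i)$ is klt, the log canonical threshold of $\Gamma_i$ exceeds $1-\tau_i$. By Theorem \ref{thm: ACC}(1), it is at least $1$ for $i\gg0$. For such $i$, the pair $(F_i,\lambda_i\Gamma_i|_{F_i})$ is lc, and $\Gamma_i|_{F_i}\in\Ii$. Pick a nonzero coefficient $\gamma_i$ of $\Gamma_i|_{F_i}$. After passing to a subsequence, $\lambda_i$ is strictly increasing and $\gamma_i$ is nondecreasing. Then $\bigcup_i\lambda_i\Ii$ is a DCC set, while the coefficients $\lambda_i\gamma_i$ take infinitely many values. This contradicts Theorem \ref{thm: ACC}(2).
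\end{proof}

\begin{proposition}\label{prop: key}
Fix $d\in\Nn$ and a DCC set $\Ii\subset[0,1]\cap\Qq$. There is $c=c(d,\Ii)>0$ with the following property. Let $(X,B)$ be a projective log smooth klt pair of dimension $d$ such that $B\in\Ii$, $|K_X+B|_\Qq\neq\emptyset$ and $K_X+\lceil B\rceil$ is big. Then for every closed point $x\in X$,
\[
c\,\mu_x(K_X+\lceil B\rceil)\leq2\mu_x(K_X+B)+d.
\]
\end{proposition}

\begin{proof}
We may assume that $1\in\Ii$. Let $\tau$ be given by Lemma \ref{le: gap}, let $\delta$ be the least positive element of $\Ii$, and put $c=\tau\delta<1$. Write $\Sigma=\lceil B\rceil$, take any $\Theta\in|K_X+\Sigma|_\Qq$, and set
\[
\Psi=B-c(\Sigma-B)+c\,\Theta.
\]
Since $c\Sigma\leq\tau B$, we have
\begin{equation}\label{eq: Psi}
\Psi\geq(1-\tau)B+c\,\Theta\qquad\text{and}\qquad K_X+\Psi\sim_\Qq(1+c)(K_X+B).
\end{equation}
The pair $(X,\Psi)$ may be far from lc. We shall cut its coefficients down on a resolution, and show that the resulting adjoint divisor still has sections.

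Let $\pi\colon Y\to X$ be a log resolution of $(X,B+\Theta)$ which factors through the blowup of $x$. Let $E\subset Y$ be the prime divisor defined by that blowup. Let $S$ be the reduced divisor consisting of $\Exc(\pi)$ and the strict transforms of the components of $\lfloor\Psi\rfloor$. Denote by $B^\circ$ and $\Psi^\circ$ the strict transforms of $B$ and $\Psi$ with the components of $S$ deleted, and put
\[
\Gamma=B^\circ+S,\qquad\Phi=\Psi^\circ+(1-\tau)S.
\]
Then $\Gamma\in\Ii$, and $(Y,\Phi)$ is log smooth with coefficients in $[0,1)$, hence klt. By \eqref{eq: Psi}, $\Phi\geq(1-\tau)\Gamma$ and the support of $\Phi$ contains that of $\pi^*\Theta$. In particular, $\Phi$ is big.

Define $N_1$ and $N_2$ by
\[
K_Y+\Gamma=\pi^*(K_X+B)+N_1,\qquad K_Y+\Phi=\pi^*(K_X+\Psi)-N_2.
\]
Both are supported on $S$. Every component $P$ of $S$ has coefficient $a(P,X,B)$ in $N_1$, and this is positive because $(X,B)$ is klt. So $nN_1\geq N_2$ for $n\gg0$, and then
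\[
K_Y+\Phi+n(K_Y+\Gamma)\sim_\Qq(1+c+n)\pi^*(K_X+B)+(nN_1-N_2)
\]
is pseudo-effective. By Lemma \ref{le: gap}, $K_Y+\Phi$ is pseudo-effective. By Theorem \ref{thm: BCHM}(2), there is a divisor $M\in|K_Y+\Phi|_\Qq$.

Since $M+N_2\sim_\Qq\pi^*(K_X+\Psi)$, we have $M+N_2=\pi^*G$ with $G=\pi_*(M+N_2)$. Moreover, $\pi_*N_2=\Psi-\pi_*\Phi\geq0$ by the choice of $S$. Thus $G\in|(1+c)(K_X+B)|_\Qq$, and
\begin{align*}
(1+c)\mu_x(K_X+B)&\geq\mult_xG\geq\mult_EN_2\\
&=\mult_x\Psi-(d-1)-\mult_E\Phi\\
&\geq c\mult_x\Theta-d.
\end{align*}
Taking the supremum over $\Theta$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: DCC}]
Suppose that $\Ivol(K_{X_i}+B_i)$ is strictly decreasing. These numbers are then positive and bounded above. We may assume that the Iitaka dimension is constant. It is not zero, since in that case the Iitaka volume is $1$. Apply Steps 1--3 of the proof of Theorem \ref{thm: main}. After passing to a subsequence, we get a single log smooth family $(\Ww,\Ss)\to T$, points $t_i\in T$, and divisors $\Bb_i\leq(1-\ep)\Ss$ with coefficients in $\Ii\cup\{1-\ep\}$, such that $(X_i,B_i)$ has the same log canonical ring as the fiber of $(\Ww,\Bb_i)$ over $t_i$. By the DCC we may assume that $\Bb_1\leq\Bb_2$. Theorem \ref{thm: invariance} then gives
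\[
h^0(X_1,n(K_{X_1}+B_1))\leq h^0(X_2,n(K_{X_2}+B_2))
\]
for all sufficiently divisible $n$. So $\Ivol(K_{X_1}+B_1)\leq\Ivol(K_{X_2}+B_2)$, a contradiction.
\end{proof}

\section{Further discussions}\label{sec: further}

The proof shows where each assumption on the singularities is needed.

\begin{remark}
The bound \eqref{eq: volume bound} depends on $\ep$ only through the coefficient set. Any klt pair is $\frac1j$-lc for some $j\geq2$, and $\Ii\cup\{1-\frac1j\mid j\geq2\}$ is a DCC set. Working with this set, Steps 1 and 2 show that the \emph{klt} pairs of dimension $d$ with $B\in\Ii$ and $\dim Z\geq 1$ which satisfy conditions (2)--(4) of Theorem \ref{thm: main} are log birationally bounded. A uniform $\ep$ is needed only in Steps 3 and 4, and without it the theorem is false \cite[Example 4.5]{Li24}.
\end{remark}

In Proposition \ref{prop: key}, the klt hypothesis ensures that $N_1$ is positive along all of $S$. It cannot be weakened to lc.

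\begin{example}
Let $X$ be the Hirzebruch surface $\mathbb F_n$, $n\geq1$, with negative section $C_0$. Take general fibers $F_1,\dots,F_4$ and general sections $C_1,C_2\in|C_0+nF_1|$, and put
\[
B=C_0+\tfrac12(C_1+C_2+F_1+F_2+F_3+F_4).
\]
Then $(X,B)$ is log smooth and lc with $K_X+B\sim_\Qq0$, so $\mu_x(K_X+B)=0$ for every $x$. On the other hand, $K_X+\lceil B\rceil\sim C_1+2F_1$ is ample of volume $n+4$. By \eqref{eq: vol and mu}, $\mu_x(K_X+\lceil B\rceil)\geq\sqrt{n+4}$, which is unbounded.
\end{example}

\end{document}
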